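\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newenvironment{proof}{\par{\bf Proof: }}{\hfill{\bf Q.E.D.}\par}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\boldsymbol{\zeta}}

\begin{document}
\title{Quaternionic torsion without spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of K\"ohler and Weingart
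for the equivariant quaternionic analytic torsion of the Wolf spaces $G/K$.
It covers all homogeneous antiselfdual bundles, all even twists and all
elements of $G$. The Laplacian is identified by Schur's lemma, and no spin
geometry is used.
\end{abstract}

\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction}

Ray and Singer \cite{RS} attached to the Dolbeault complex a weighted sum of
logarithms of regularized determinants, the holomorphic torsion. Its
equivariant version was computed for compact Hermitian symmetric spaces by
K\"ohler \cite{K}, and Kaiser and K\"ohler \cite{KK} used the result in their
geometric approach to the Jantzen sum formula.

On a quaternionic manifold the Dolbeault complex is replaced by a complex due
to Salamon \cite{Sal}. Following a proposal of Leung and Yi \cite{LY},
K\"ohler and Weingart \cite{KW} defined a torsion for this complex on
quaternionic K\"ahler manifolds. Their main result \cite[Theorem 3.4]{KW}
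evaluates it on the Wolf spaces, the quaternionic K\"ahler symmetric spaces of
compact type. We know of no other proof of this result; see \cite{Hen} for a
recent account of the complex.

The proof in \cite{KW} has three steps. First, the complex is identified with
a twisted spinor bundle. This uses the decomposition of the spin
representation, explicit Clebsch--Gordan embeddings and the Clifford
multiplication found in \cite{KSW}. A Weitzenb\"ock formula from \cite{SW},
which extends Parthasarathy's formula \cite{Par}, then expresses the Laplacian
by Casimir operators. Second, the multiplicities are computed by Weyl
integration. Third, the resulting zeta function is evaluated by quoting
\cite[Lemma 8]{K}.

The present paper keeps these three steps and simplifies them, the first one
most of all. In the second section we write the symbol of the codifferential
in a closed form. The Clifford relation, whose direct verification is
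described in \cite{KW} as seemingly prohibitive, then takes a few lines. In
the third section we observe that on $G/K$ the Casimir operator and twice the
Laplacian differ by a bundle map commuting with the differential. The fibre of
the complex is generated by its irreducible part of degree zero, so this map
is a scalar, and one family of harmonic sections determines it. This argument
replaces all of the spin geometry. The multiplicities are read off as
coefficients in Weyl's character formula, with no integration. Finally the
zeta function is evaluated from the identity $2xy=x^2+y^2-(x-y)^2$.

We take from \cite{KW} only the definition of the torsion, including the
constants in the isomorphism $\gamma$ below. Apart from the description of the
Wolf spaces \cite{Wolf}, the proof needs the Lefschetz decomposition of an
exterior algebra, textbook representation theory of compact groups and the
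classical properties of the series $\sum e^{i\ell\phi}\ell^{-s}$. Some devices
are borrowed. The geometric series in Lemma \ref{mult} and the use of the
reflection symmetry (\ref{refl}) come from \cite{K}, \cite{KK} and \cite{KW}.
The squared logarithm in the proof of Lemma \ref{zeta} is an instance of the
multiplicative anomaly of Shintani and Wodzicki, cf.\ \cite[\S6]{Kas}.

In the last section, which is not part of the proof, we check the
normalizations on the four-sphere.

\section{The Laplacian of Salamon's complex}

Let $M$ be a compact quaternionic K\"ahler manifold of dimension $4n$ (half
conformally flat and Einstein if $n=1$). Thus $TM\otimes_\BR\BC=H\otimes E$
for locally defined bundles $H$ and $E$ of ranks $2$ and $2n$. They carry
parallel symplectic forms, and the metric is
$\langle\,,\rangle=\sigma_H\otimes\sigma_E$. Fix an even integer $k\geq0$ and
a Hermitian bundle $\W$ with an antiselfdual connection, and set
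\[
 F^q:=\Sym^{k+q}H\otimes\Lambda^qE^*\otimes\W,\qquad 0\leq q\leq 2n .
\]
In a formula for an operator acting on $F^q$ we always write $m:=k+q$.

An element $h\in H$ acts on $\Sym\,H$ by multiplication, and also by the
derivation $\partial_h$ with $\partial_h(h')=\sigma_H(h,h')$. For $e\in E$ let
$\iota_e$ be the contraction and $\eps_e:=\sigma_E(e,\cdot)\wedge$ the
exterior multiplication on $\Lambda E^*$. Let $L:=\sigma_E\wedge$, and let
$L^*$ be the contraction with the dual bivector, normalized by $[L^*,L]=n-q$
on $\Lambda^qE^*$. Then $[L,\eps_e]=[L^*,\iota_e]=0$ and
\begin{equation}\label{rel}
 \iota_e\eps_{e'}+\eps_{e'}\iota_e=-\sigma_E(e,e'),\qquad
 [\iota_e,L]=\eps_e,\qquad [L^*,\eps_e]=-\iota_e .
\end{equation}
If $\psi\in\Lambda^rE^*$ is primitive, i.e.\ $L^*\psi=0$, put $N:=n-r$,
$\psi_l:=L^l\psi/l!$ and $\psi_{-1}:=0$. By the Lefschetz decomposition,
$\Lambda E^*$ is the direct sum over $r$ and $0\leq l\leq N$ of the spaces of
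such $\psi_l$, each isomorphic to the space of primitive $r$-forms. Moreover
$\psi_l=0$ for $l>N$, and $L^*\psi_l=(N-l+1)\psi_{l-1}$.

The operator with symbol $\sigma$ will mean $\sum_i\sigma(X_i)\nabla_{X_i}$
for an orthonormal frame $(X_i)$. Salamon's differential $d$ acts on sections
of $F^q$, and its companion $\delta$ on sections of
$\tilde F^q:=\Sym^{k+q}H\otimes\Lambda^{2n-q}E^*\otimes\W$. They are the
operators with symbols
\[
 \sigma_d(h\otimes e)=\frac1{m+1}\,h\otimes\eps_e,\qquad
 \sigma_\delta(h\otimes e)=(-1)^q\,\partial_h\otimes\eps_e .
\]
Here the powers of $\Lambda^{2n}E^*$ occurring in \cite{KW} are trivialized by
$\sigma_E^n/n!$, and the identity of $\W$ is suppressed. The parallel
isomorphism $\gamma:F^q\to\tilde F^q$ is given for $q=r+2l$ by
\[
 \gamma(u\otimes\psi_l):=\gamma_{q,l}\;u\otimes\psi_{N-l},\qquad
 \gamma_{q,l}:=(-1)^{l+q(q-1)/2}\,\frac{(m-l)!\,(k+n+l+1)!}{(m+1)!}\,.
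\]
Set $d':=\gamma^{-1}\delta\gamma$ and $\square:=(d+d')^2$.

One sign needs a comment. In \cite[Proposition 2.2]{KW}, $\gamma$ is
characterized by the condition that the symbol of $\sqrt2(d+d')$ be the
Clifford multiplication of \cite[Lemma 2.1]{KW}. The constant printed there
lacks the factor $(-1)^{q(q-1)/2}$, which is needed to absorb the sign in
$\sigma_\delta$. With this factor, equation (\ref{coeff}) below reproduces the
coefficients of that multiplication, so $\square$ is the Laplacian of
\cite{KW}.

\begin{defin}
Let $g$ be an automorphism of $M$ and $\W$, and let $\square_q$ be the
restriction of $\square$ to the sections of $F^q$. For $\mathrm{Re}\,s\gg0$
set
\[
 Z_g(s):=\sum_{q=0}^{2n}(-1)^{q+1}q\sum_{t\neq0}t^{-s}\,
 \mathrm{Tr}\,g_{|\ker(\square_q-t)} .
\]
The quaternionic torsion is the derivative $T^k_g(M,\W):=Z_g'(0)$ of the
meromorphic continuation of $Z_g$.
\end{defin}

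For the Wolf spaces the existence of the continuation will come out of the
proof. We begin by eliminating the Lefschetz decomposition from $d'$.

\begin{lemma}\label{symbol}
The symbol of $d'$ on $F^q$ is
\[
 \sigma_{d'}(h\otimes e)=\frac1{m+1}\,\partial_h\otimes(m\,\iota_e+\eps_eL^*).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be primitive of degree $r$ and let $q=r+2l$. By (\ref{rel}) the
forms $\psi^-:=\iota_e\psi/(N+1)$ and $\psi^+:=\eps_e\psi+L\psi^-$ are
primitive, of degrees $r-1$ and $r+1$, and
\[
 \eps_e\psi_l=\psi^+_l-(l+1)\psi^-_{l+1},\qquad
 \iota_e\psi_l=(N+1)\psi^-_l+\eps_e\psi_{l-1} .
\]
Since $m+N-l+1=k+n+l+1$, this gives
\begin{equation}\label{coeff}
 (m\,\iota_e+\eps_eL^*)\psi_l
 =(k+n+l+1)\,\psi^+_{l-1}+(m-l)(N-l+1)\,\psi^-_l .
\end{equation}
On the other hand $\eps_e\psi_{N-l}=\psi^+_{N-l}-(N-l+1)\psi^-_{N-l+1}$, so
$\gamma^{-1}\sigma_\delta(h\otimes e)\gamma$ sends $u\otimes\psi_l$ to
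\[
 (-1)^q\,\partial_hu\otimes\Big(\frac{\gamma_{q,l}}{\gamma_{q-1,l-1}}\,
 \psi^+_{l-1}-(N-l+1)\frac{\gamma_{q,l}}{\gamma_{q-1,l}}\,\psi^-_l\Big).
\]
The first term is absent if $l=0$, the second if $r=0$. The two quotients are
$(-1)^q\frac{k+n+l+1}{m+1}$ and $(-1)^{q-1}\frac{m-l}{m+1}$, in agreement with
(\ref{coeff}).
\end{proof}

\begin{lemma}\label{cliff}
For $v,v'\in H\otimes E$ write
\[
 \sigma_d(v)\sigma_{d'}(v')+\sigma_{d'}(v)\sigma_d(v')
 =-\tfrac12\langle v,v'\rangle+A(v,v').
\]
Then $A$ is alternating in $v,v'$. On $F^0$ the map $A(v,v')$ is a traceless
endomorphism of the factor $\Sym^kH$, independent of $\W$.
\end{lemma}

\begin{proof}
Take $v=h\otimes e$ and $v'=h'\otimes e'$. By Lemma \ref{symbol} and
(\ref{rel}) the left hand side equals
\[
 \frac1{m+1}\Big(\frac{h\,\partial_{h'}}{m}\otimes S
 +\frac{\partial_h\circ h'}{m+2}\otimes S'\Big),
\]
where
\[
 S:=m\,\eps_e\iota_{e'}+\eps_e\eps_{e'}L^*,\qquad
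 S':=(m+1)\,\iota_e\eps_{e'}-\eps_e\iota_{e'}+\eps_e\eps_{e'}L^* .
\]
(If $m=0$, then $q=0$ and all terms with denominator $m$ are to be omitted.)
The derivation $J:=\frac12(h\partial_{h'}+h'\partial_h)$ is symmetric in
$h,h'$. It is traceless on $H$, hence on $\Sym^mH$. As $\dim H=2$, Euler's
identity reads $h'\partial_h-h\partial_{h'}=m\,\sigma_H(h,h')$, and so
\[
 \frac{h\,\partial_{h'}}m=\frac Jm-\frac{\sigma_H(h,h')}2,\qquad
 \frac{\partial_h\circ h'}{m+2}=\frac J{m+2}+\frac{\sigma_H(h,h')}2 .
\]
Thus the coefficients of $\frac12\sigma_H(h,h')$ and of $J$ are, respectively,
\begin{align*}
 \frac{S'-S}{m+1}
 &=-\sigma_E(e,e')-(\eps_e\iota_{e'}+\eps_{e'}\iota_e),\\
 \frac1{m+1}\Big(\frac Sm+\frac{S'}{m+2}\Big)
 &=\frac1{m+2}\Big(-\sigma_E(e,e')+\eps_e\iota_{e'}-\eps_{e'}\iota_e
   +\frac2m\,\eps_e\eps_{e'}L^*\Big).
\end{align*}
The first term of the first line yields $-\frac12\langle v,v'\rangle$. The
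rest of that line is symmetric in $e,e'$, and the second line is alternating
in $e,e'$. Hence $A$ is alternating. On $F^0$ it reduces to
$-\sigma_E(e,e')J/(k+2)$.
\end{proof}

\section{The torsion of the Wolf spaces}

From now on $M=G/K$ is a Wolf space. We recall its structure from \cite{Wolf}.
The group $G$ is compact and simple, and we may take it simply connected. The
subgroup $K=\Sp(1)\cdot K'$ is connected and contains a maximal torus $T$ of
$G$. In the decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ we have
$[\mathfrak p,\mathfrak p]\subset\mathfrak k$ and
$\mathfrak p\otimes\BC=H\otimes E$. Here $H$ is the standard representation of
$\Sp(1)$, with weights $\pm\alpha$, and $E$ is a representation of $K'$, whose
$2n$ weights form a set $\Psi_0=-\Psi_0$. The positive roots can be chosen so
that $2\alpha$ is the highest root and
\[
 \Sigma^+=\Sigma_K^+\,\sqcup\,\{\alpha+\beta\mid\beta\in\Psi_0\}.
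\]
The half sums of positive roots therefore satisfy $\rho=\rho_K+n\alpha$.

The metric comes from an invariant scalar product on $\mathfrak g$, for
instance the negative of the Killing form. All weights of $K'$ are orthogonal
to $\alpha$. Let $V_b$ be the irreducible representation of $G$ with highest
weight $b-\rho$. The Casimir operator $\Cas_G$, minus the sum of the squares
of an orthonormal basis, acts on it as $\|b\|^2-\|\rho\|^2$. Write $e^\mu$ for
the character of $T$ with weight $\mu$. For every weight $\mu$ define the
virtual character $\chi_\mu$ of $G$ by Weyl's formula
\begin{equation}\label{weyl}
 \chi_\mu\prod_{\eta\in\Sigma^+}(1-e^{-\eta})
 =\sum_{w\in W_G}\sign(w)\,e^{w\mu-\rho}.
\end{equation}
So $\chi_b$ is the character of $V_b$, $\chi_{w\mu}=\sign(w)\chi_\mu$, and
$\chi_\mu=0$ for singular $\mu$.

A homogeneous antiselfdual bundle $\W$ is induced by a representation of $K$
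on which $\Sp(1)$ acts trivially. The torsion is additive in $\W$, so we take
this representation irreducible, with highest weight $\lambda_\circ$. We
denote homogeneous bundles and their fibres by the same letters. Then $F^0$ is
irreducible under $K$, with highest weight $\lambda:=\lambda_\circ+k\alpha$.
This weight need not be dominant for $G$.

\begin{prop}\label{casimir}
In every degree, $2\,\square=\Cas_G-\|\rho+\lambda\|^2+\|\rho\|^2$.
\end{prop}

\begin{proof}
Let $\tau$ be the representation of $K$ on $F=\bigoplus F^q$. Sections are
functions $f:G\to F$ with $f(xy)=\tau(y)^{-1}f(x)$ for $y\in K$. Regard the
elements of $\mathfrak g$ as left invariant vector fields. Then
$Yf=-\tau(Y)f$ for $Y\in\mathfrak k$, and the operator with symbol $\sigma$ is
$\sum\sigma(X_i)X_i$ for an orthonormal basis $(X_i)$ of $\mathfrak p$.

As $\sigma_d(v)\sigma_d(v')$ is alternating, $d^2$ involves only the brackets
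$[X_i,X_j]\in\mathfrak k$. So it is given by a $K$-map $F^q\to F^{q+2}$, which
vanishes because the $\Sp(1)$-types differ. Likewise $\delta^2=0$. Hence
$\square=dd'+d'd$ commutes with $d$, and Lemma \ref{cliff} gives
$2\,\square=-\sum X_i^2+\sum A(X_i,X_j)[X_i,X_j]$. Therefore
\begin{equation}\label{C}
 C:=\Cas_G-2\,\square=\tau(\Cas_K)+\sum_{i,j}A(X_i,X_j)\,\tau([X_i,X_j])
\end{equation}
is given by a $K$-endomorphism of $F$ preserving the degree.

Both $\Cas_G$ and $\square$ commute with $d$. So $C$ does, and therefore $C$
commutes with every $\sigma_d(v)$. By Schur's lemma $C$ is a scalar $c$ on
$F^0$. Since $F^{q+1}$ is spanned by the spaces $\sigma_d(v)F^q$, it follows
that $C=c$ on all of $F$.

To find $c$, take the trace of (\ref{C}) on $F^0=\Sym^kH\otimes\W$. As $A$ is
traceless on the first factor, the action of $[X_i,X_j]$ on the second factor
does not contribute. Thus
\[
 c=\langle\lambda,\lambda+2\rho_K\rangle+c'
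\]
with $c'$ independent of $\W$. We compute $c'$ for trivial $\W$, using
$V:=V_{\rho+k\alpha}$. Its highest weight vector generates a $K$-submodule
isomorphic to $F^0=\Sym^kH$. All weights $\mu$ of $V$ satisfy
$\langle\mu,\alpha\rangle\leq k\|\alpha\|^2$, so the $\Sp(1)$-type
$\Sym^{k+1}H$ does not occur in $V$, and $\Hom_K(V,F^1)=0$. By Frobenius
reciprocity, $V$ occurs among the sections in degree $0$ but not in degree
$1$. These sections are killed by $d$, hence by $\square$. So
$c=\langle k\alpha,k\alpha+2\rho\rangle$ in this case, which means
$c'=2\langle k\alpha,n\alpha\rangle$.

For arbitrary $\W$ this number equals $2\langle\lambda,\rho-\rho_K\rangle$,
because $\lambda_\circ\perp\alpha$. Hence
$c=\langle\lambda,\lambda+2\rho\rangle$.
\end{proof}

Let $g\in G$ act on sections by left translation. After conjugation we may
assume $g\in T$. Proposition \ref{casimir} and Frobenius reciprocity give
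\begin{equation}\label{Z}
 Z_g(s)=\sum_{\|b\|\neq\|\rho+\lambda\|}m_b\,\chi_b(g)
 \Big(\frac{\|b\|^2-\|\rho+\lambda\|^2}2\Big)^{-s},
\end{equation}
where $b$ runs over the regular dominant weights and
\[
 m_b:=\sum_q(-1)^{q+1}q\,\dim\Hom_K(V_b,F^q).
\]
The coefficients grow polynomially in $b$, so the series converges absolutely
for $\mathrm{Re}\,s\gg0$.

\begin{lemma}\label{mult}
The number $m_b$ is the sum of $\sign(w)$ over all $w\in W_G$,
$\beta\in\Psi_0$ and $\ell\geq1$ with $wb=\rho+\lambda+\ell(\alpha+\beta)$.
\end{lemma}

\begin{proof}
We work with the covering $\Sp(1)\times K'$ of $K$. The dimension of
$\Hom_K(V_b,F^q)$ is the multiplicity in $V_b\otimes\Lambda^qE$ of the
irreducible representation $\Sym^{k+q}H\otimes\W$, whose highest weight is
$\lambda+q\alpha$. By Weyl's formula for the covering group, this is the
coefficient of $e^\lambda$ in
\[
 \chi_b\,a_q\prod_{\eta\in\Sigma_K^+}(1-e^{-\eta}),\qquad
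 a_q:=e^{-q\alpha}\chi(\Lambda^qE).
\]
Now $a_q$ is the $q$-th elementary symmetric function of the
$x_\beta:=e^{-(\alpha+\beta)}$. Differentiating $\prod(1-tx_\beta)$ at $t=1$
gives the identity of formal series
\[
 \sum_q(-1)^{q+1}q\,a_q=\prod_{\beta}(1-x_\beta)\cdot
 \sum_\beta\sum_{\ell\geq1}x_\beta^\ell .
\]
The factors $1-x_\beta$ complete the product over $\Sigma_K^+$ to the product
over $\Sigma^+$. By (\ref{weyl}), $m_b$ is therefore the coefficient of
$e^\lambda$ in $\sum_{w,\beta,\ell}\sign(w)\,e^{wb-\rho-\ell(\alpha+\beta)}$.
\end{proof}

For $\beta\in\Psi_0$ set
\[
 P_\beta(\ell):=\chi_{\rho+\lambda-\ell(\alpha+\beta)}(g),\qquad
 p_\beta:=\langle(\alpha+\beta)^\vee,\rho+\lambda\rangle\in\BZ,
\]
where $\eta^\vee=2\eta/\|\eta\|^2$. The reflection in the root $\alpha+\beta$
shows that
\begin{equation}\label{refl}
 P_\beta(p_\beta-\ell)=-P_\beta(\ell)\qquad\text{for all }\ell\in\BZ .
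\end{equation}

\begin{cor}\label{series}
For $\mathrm{Re}\,s\gg0$,
\[
 Z_g(s)=-\sum_{\beta\in\Psi_0}\Big(\frac2{\|\alpha\|^2+\|\beta\|^2}\Big)^s
 \sum_{\ell>\max(p_\beta,0)}\frac{P_\beta(\ell)}{\ell^s(\ell-p_\beta)^s}\,.
\]
\end{cor}

\begin{proof}
Insert Lemma \ref{mult} in (\ref{Z}). A pair $(\beta,\ell)$ with $\ell\geq1$
contributes the eigenvalue $\frac12\|\alpha+\beta\|^2\ell(\ell+p_\beta)$ with
the coefficient
$\chi_{\rho+\lambda+\ell(\alpha+\beta)}(g)=-P_\beta(\ell+p_\beta)$. Shift
$\ell$ by $p_\beta$, so that the sum runs over $\ell>p_\beta$. If $p_\beta<0$,
the term $\ell=0$ belongs to the eigenvalue zero and is excluded, and the
terms with $p_\beta<\ell<0$ cancel under $\ell\mapsto p_\beta-\ell$ by
(\ref{refl}).
\end{proof}

Each $P_\beta$ is an exponential polynomial, i.e.\ a finite sum
\begin{equation}\label{exp}
 P(\ell)=\sum_jc_j\,\ell^{n_j}e^{i\ell\phi_j},\qquad
 c_j\in\BC,\quad n_j\in\BZ_{\geq0},\quad\phi_j\in\BR .
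\end{equation}
For regular $g$ this is clear from (\ref{weyl}). For singular $g$ apply
l'H\^opital's rule along $g\exp(tY)$, with $Y\in\mathfrak t$ regular. The Weyl
denominator does not depend on $\ell$ and vanishes to finite order at $t=0$,
and every derivative of the numerator at $t=0$ has the form (\ref{exp}).

The function $\zeta_L(s,\phi):=\sum_{\ell\geq1}e^{i\ell\phi}\ell^{-s}$ is
Riemann's zeta function if $\phi\in2\pi\BZ$. Otherwise it is entire in $s$,
and $\zeta_L(-a,\phi)=(-i\partial_\phi)^a\big(\frac i2\cot\frac\phi2-\frac12\big)$
for integers $a\geq0$. Thus
\[
 \zeta_P(s):=\sum_{\ell\geq1}P(\ell)\ell^{-s}=\sum_jc_j\,\zeta_L(s-n_j,\phi_j)
\]
is meromorphic on $\BC$ and holomorphic at $0$. In the notation of \cite{K}
and \cite{KW}, put $\bz P:=\zeta_P(0)$, $\bz'P:=\zeta_P'(0)$ and
\[
 P^\odd(\ell):=\frac{P(\ell)-P(-\ell)}2,\qquad
 P^*(p):=-\sum_{j:\ \phi_j\in2\pi\BZ}c_j\,\frac{p^{n_j+1}}{4(n_j+1)}
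 \sum_{a=1}^{n_j}\frac1a\,.
\]
The sum $\zeta_L(-a,\phi)+(-1)^a\zeta_L(-a,-\phi)$ equals $-1$ for $a=0$ and
$0$ for $a>0$. For $\phi\notin2\pi\BZ$ this holds because the cotangent is
odd. For $\phi\in2\pi\BZ$ it follows from $\zeta(0)=-\frac12$ and the trivial
zeros. Consequently
\begin{equation}\label{even}
 \bz P^\odd=\bz P+\tfrac12P(0).
\end{equation}

\begin{lemma}\label{zeta}
Let $p\in\BZ$, and let $P$ be of the form (\ref{exp}) with
$P(p-\ell)=-P(\ell)$. Then
$z(s):=\sum_{\ell>\max(p,0)}P(\ell)\,\ell^{-s}(\ell-p)^{-s}$ has a meromorphic
continuation which is holomorphic at $0$. Its value $z(0)$ is $\bz P+P(0)$ if
$p\geq0$ and $\bz P$ if $p<0$. With empty sums equal to zero,
\[
 z'(0)=2\,\bz'P^\odd+2P^*(p)+\sum_{\ell=1}^pP(\ell)\log\ell
 -\sum_{\ell=1}^{-p}P(-\ell)\log\ell .
\]
\end{lemma}

\begin{proof}
Apply $2xy=x^2+y^2-(x-y)^2$ to $x=\ell^{-s}$ and $y=(\ell-p)^{-s}$. In the sum
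containing $y^2$, shift $\ell$ by $p$ and use $P(\ell+p)=-P(-\ell)$. The result
is
\begin{equation}\label{split}
 2z(s)=2\zeta_{P^\odd}(2s)-\sum_{\ell=1}^p\frac{P(\ell)}{\ell^{2s}}
 +\sum_{\ell=1}^{-p}\frac{P(-\ell)}{\ell^{2s}}-s^2R(s),
\end{equation}
where
\[
 R(s):=\sum_{\ell>\max(p,0)}\frac{P(\ell)}{\ell^{2s}}\,u(s,1/\ell),\qquad
 u(s,t):=\Big(\frac{(1-pt)^{-s}-1}s\Big)^2 .
\]
Because of the factor $s^2$ we need only the polar part of $R$ at $0$. Each
term of $R$ is entire in $s$, and $u$ is holomorphic for $s\in\BC$, $|pt|<1$.
Fix $D>\max n_j$ and expand $u=\sum_{a=0}^Du_a(s)t^a+O(t^{D+1})$, locally
uniformly in $s$. Then
\[
 R(s)-\sum_{a=0}^Du_a(s)\,\zeta_P(2s+a)
\]
is holomorphic for $2\,\mathrm{Re}\,s>\max n_j-D$. This gives the
continuation. The function $\zeta_L(2s+a-n_j,\phi_j)$ has a pole at $s=0$ only
if $\phi_j\in2\pi\BZ$ and $a=n_j+1$, and then its polar part is $1/(2s)$.
Since
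\[
 u(0,t)=\log^2(1-pt)=\sum_{\nu\geq1}\frac{2(pt)^{\nu+1}}{\nu+1}
 \sum_{a=1}^\nu\frac1a\,,
\]
we obtain $s^2R(s)=-4P^*(p)\,s+O(s^2)$.

Differentiating (\ref{split}) now gives $z'(0)$. By symmetry, the sum of $P$
over the integers from $0$ to $p$ vanishes. So (\ref{split}) gives
$z(0)=\bz P^\odd\pm\frac12P(0)$, with the upper sign for $p\geq0$ and the
lower sign for $p<0$. It remains to apply (\ref{even}).
\end{proof}

Let $\Psi_0^+$ and $\Psi_0^-$ consist of the $\beta\in\Psi_0$ with
$p_\beta\geq0$ and $p_\beta<0$ respectively. We arrive at
\cite[Theorem 3.4]{KW}.

\begin{theor}\label{main}
Let $G/K$ be a Wolf space, let $\W$ be the homogeneous antiselfdual bundle
with highest weight $\lambda_\circ$, let $k\geq0$ be even and let
$\lambda=\lambda_\circ+k\alpha$. For every $g\in G$, with all characters
evaluated at $g$ and regarded as functions of $\ell$,
\begin{align*}
 T^k_g(G/K,\W)={}&-2\sum_{\beta\in\Psi_0}
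   \bz'\chi^\odd_{\rho+\lambda-\ell(\alpha+\beta)}
  -2\sum_{\beta\in\Psi_0}\chi^*_{\rho+\lambda-\ell(\alpha+\beta)}(p_\beta)\\
 &-\sum_{\beta\in\Psi_0}\bz\chi_{\rho+\lambda-\ell(\alpha+\beta)}\cdot
   \log\frac2{\|\alpha\|^2+\|\beta\|^2}\\
 &-\chi_{\rho+\lambda}\sum_{\beta\in\Psi_0^+}
   \log\frac2{\|\alpha\|^2+\|\beta\|^2}\\
 &-\sum_{\beta\in\Psi_0^+}\sum_{\ell=1}^{p_\beta}
   \chi_{\rho+\lambda-\ell(\alpha+\beta)}\log\ell
  +\sum_{\beta\in\Psi_0^-}\sum_{\ell=1}^{-p_\beta}
   \chi_{\rho+\lambda+\ell(\alpha+\beta)}\log\ell ,
\end{align*}
where $p_\beta=\langle(\alpha+\beta)^\vee,\rho+\lambda\rangle$.
\end{theor}

\begin{proof}
Let $z_\beta$ be the function of Lemma \ref{zeta} for $P_\beta$ and $p_\beta$.
By Corollary \ref{series},
\[
 Z_g'(0)=-\sum_{\beta\in\Psi_0}\Big(z_\beta'(0)
 +z_\beta(0)\log\frac2{\|\alpha\|^2+\|\beta\|^2}\Big).
\]
Substitute the values given by the lemma.
\end{proof}

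\section{The four-sphere}

Take the unit sphere $S^4$, with $G=\mathbf{Spin}(5)$, $k=0$, trivial $\W$ and
$g=1$. In orthonormal coordinates $\rho=(\frac32,\frac12)$, and the roots
$\alpha+\beta$ are $(1,0)$ and $(0,1)$, with $p_\beta=3$ and $p_\beta=1$.
Weyl's dimension formula gives for $P_\beta$ the polynomials
\[
 \tfrac16(1-\ell)(2-\ell)(3-2\ell)\qquad\text{and}\qquad
 \tfrac12(1+\ell)(2-\ell)(1-2\ell).
\]
After a shift of the indices, Corollary \ref{series} reads
\[
 2^{-s}Z_1(s)=\sum_{j\geq1}\frac{(j+1)(j+2)(2j+3)}{6\,\big(j(j+3)\big)^s}
 -\sum_{j\geq1}\frac{j(j+3)(2j+3)}{2\,\big((j+1)(j+2)\big)^s}\,.
\]
These are the classical zeta functions of the Hodge Laplacian on functions and
on coexact $1$-forms. Their difference is the expected answer, since here the
complex is $\Omega^0\to\Omega^1\to\Omega^2_+$ and $2\,\square$ is the Hodge
Laplacian. Theorem \ref{main} yields
\[
 T^0_1(S^4,\BC)=\frac{22}3\,\zeta'(-1)-\frac43\,\zeta'(-3)-\frac{35}{24}
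 +\log3-\frac{59}{45}\log2 .
\]

\end{document}
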